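\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\eps}{\epsilon}
\newcommand{\Solve}{\textsc{Solve}}

\title{Network Revenue Management with an Excluded Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In network revenue management, a seller with limited inventories of many resources must accept or reject random requests for bundles as they appear. The optimal policy solves a dynamic program whose size is exponential in the number of resources. Outside a few special families, the efficient policies in the literature either lose a constant factor or need every capacity to be large.

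We show that the optimal online policy can be approximated arbitrarily well whenever the network is planar, or more generally excludes a fixed minor. Here two resources are adjacent if some bundle contains both. For independent requests that arrive in a known order, we prove the following.
\begin{enumerate}
\item For every fixed $\eps>0$, a polynomial-time policy earns a $1-\eps$ fraction of the optimal online revenue. Capacities, degrees, fares and arrival probabilities are all unrestricted.
\item At the same small loss, requests can be discarded in advance until the demand for each resource is within a constant factor of its capacity.
\item There is no fully polynomial scheme, even for planar networks, unless $NP=RP$.
\end{enumerate}
\end{abstract}

\section{Introduction}

In \emph{network revenue management}, a seller holds $c_u$ units of each resource $u$ and faces a sequence of requests. Request $t$ asks for one unit of every resource in a bundle $S_t$ and offers a fare $f_t$. It appears with probability $p_t$, independently of the other requests. The seller knows these parameters in advance, and must answer each request that appears before seeing the next. Itineraries made of flight legs and products assembled from shared components are the standard examples~\cite{GvR97,TvR98}.

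The resources in a bundle are complements, so the worth of one unit depends on the inventory of all the others. The optimal policy is given by a dynamic program with a state for every inventory vector. When all capacities are large, inventories are predictable and a linear program gives a nearly optimal policy. When they are not, the known general guarantees are constants that deteriorate with the bundle size. Some loss is unavoidable in general, since the case $p_t=1$ contains set packing.

Offline packing problems become easier on structured networks, and one may hope for the same here. The \emph{resource graph} joins two resources if some bundle contains both. If this graph is planar and has bounded degree, then discarding a few resources breaks it into pieces of constant size, and each piece has a small dynamic program. Resources of high degree defeat this argument. Even in a star, the decision to sell the center depends on the inventories of all the leaves, and each leaf is managed in anticipation of the center. The center may have one unit or a million, and so may each leaf. This raises two questions.
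\begin{enumerate}
\item Does a planar or minor-free resource graph permit a polynomial-time approximation scheme for the optimal online policy, without a bound on the degrees?
\item Can a single scheme handle all capacities, when scarce and abundant resources occur together in the same bundles?
\end{enumerate}

\subsection{Our Results}

We answer both questions affirmatively. Let $\OPT$ be the expected revenue of the best online policy, with no limit on its running time.

\begin{theorem}\label{t:main}
Fix a graph $H$ and $\eps>0$. There is a randomized polynomial-time online policy that earns expected revenue at least $(1-\eps)\OPT$ on every instance whose resource graph excludes $H$ as a minor.
\end{theorem}

The proof has three parts.
\begin{enumerate}
\item We arrange the resources in a forest of constant depth and then discard most of the demand (Section~\ref{s:reduce}). A request can be discarded if many later requests could take its place. Afterwards, the expected sum of \emph{all} remaining fares is $O(\OPT)$, so additive errors suffice.
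\item We solve a relaxation by recursion on the forest (Section~\ref{s:relax}). The resources at the top of a subtree commit to a probability law for the times at which their units are sold. The subtrees below then interact only through prices. Our main lemma shows that a fully adaptive policy gains almost nothing over the best such commitment.
\item We turn the solution into a feasible policy (Section~\ref{s:policy}). The policy sometimes writes off a unit that it has not sold, so that inventories follow the promised law.
\end{enumerate}
The theorem extends to fares drawn from independent finite distributions. The dependence of the running time on $\eps$ is very large, and it cannot be polynomial unless $NP=RP$. Both facts are in Appendix~\ref{a:extra}. We do not treat customer choice or correlated requests.

\subsection{Related Work}

Policies based on the fluid linear program are asymptotically optimal as all capacities grow~\cite{GvR97,TvR98}. For arbitrary capacities and bundles of size at most $L$, Ma, Rusmevichientong, Sumida and Topaloglu~\cite{MRST20} obtain a $1/(1+L)$ fraction of the optimum. Ma, MacRury and Zhang~\cite{MMZ24} study how far contention resolution can improve this constant. Hu and Wu~\cite{HW25} give constant-factor guarantees for consecutive stays.

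Papadimitriou, Pollner, Saberi and Wajc~\cite{PPSW21} prove that the online optimum is PSPACE-hard to approximate within some constant for bipartite matching with vertex arrivals. They leave its approximability in other Bayesian selection problems open. Later work improved the constants for matching~\cite{BDM22,BDPSW25}. For bipartite edge arrivals, which in our terms have unit capacities and bundles of size two, Braverman, Derakhshan and Molina Lovett~\cite{BDM22} obtain $1/2$.

The closest earlier result is the approximation scheme of Anari, Niazadeh, Saberi and Shameli~\cite{ANSS19} for laminar capacity constraints of constant depth. Its resource graphs exclude a fixed clique minor, so Theorem~\ref{t:main} contains that setting. Laminarity is a strong restriction: a small capacity there limits the total sales of everything beneath it, whereas in our setting a single unit can affect arbitrarily many other sales. AmaniHamedani, Aouad and Saberi~\cite{AAS25} give approximation schemes in a different, stationary model of matching queues. We know of no published approximation scheme for our problem on planar networks of unbounded degree.

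Several of our tools come from earlier work. Deleting a random part of a graph is Baker's technique~\cite{Baker94}, extended to excluded minors in~\cite{DeVos04,DHK05}. Abraham, Babaioff, Dughmi and Roughgarden~\cite{ABDR12} apply it to offline welfare maximization with complements, and our first step uses the same averaging argument. The passage from bounded treewidth to bounded depth is due to Dvo\v{r}\'ak and Sereni~\cite{DS20}. Separating small from large capacities appears in~\cite{ANSS19}, and Lagrangian decomposition is a standard tool in revenue management~\cite{Top09}. The view of one major system coupled to many minor ones comes from mean-field control; see, e.g.,~\cite{CFTK23}. Our demand reduction is a probabilistic form of the sunflower argument of Erd\H{o}s and Rado~\cite{ER60}.

\section{Revenue Management Preliminaries}

Requests are numbered $1,\dots,n$ in order of arrival. Capacities are positive integers, and fares and probabilities are positive rationals. The \emph{demand} of a set of requests is the sum of their probabilities $p_t$. The \emph{stake} of request $t$ is $s_t=p_tf_t$. We write
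\[
W=\sum_t s_t,\qquad \sigma_u=\sum_{t:\,u\in S_t}s_t .
\]
A policy can simulate a deleted request by tossing a coin. Hence deleting requests lowers $\OPT$ by at most what an optimal policy earns from them, and in particular by at most their stake.

The \emph{fluid program} maximizes $\sum_t s_tx_t$ subject to $0\le x_t\le1$ and $\sum_{t:u\in S_t}p_tx_t\le c_u$. Call its value $\LP$. If every bundle has size at most $d$, then
\begin{equation}\label{e:lp}
\LP\le 4d\cdot\OPT .
\end{equation}
To see this, try to accept each request that appears with probability $x_t/(2d)$. By Markov's inequality, each resource is exhausted before time $t$ with probability at most $1/(2d)$. So each attempt succeeds with probability at least $1/2$.

\section{Reduction to Shallow Networks with Bounded Demand}\label{s:reduce}

This section simplifies the instance in three steps. Only the first uses the excluded minor.

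\subsection{Standard Definitions}

A graph \emph{excludes $H$ as a minor} if $H$ cannot be obtained from it by deletions and edge contractions. An \emph{elimination forest} of a graph is a rooted forest on its vertices in which every edge of the graph joins a vertex to one of its ancestors. Its \emph{depth} is the largest number of vertices on a path from a root. Every clique, and hence every bundle, lies on one such path.

\begin{lemma}\label{l:shift}
For all $H$ and $\eps>0$ there is a constant $d$ with the following property. Given a graph that excludes $H$ as a minor, we can in polynomial time delete a random set of vertices and find an elimination forest of depth at most $d$ for the rest. Each vertex is deleted with probability at most $\eps/|V(H)|$.
\end{lemma}

This is known, and Appendix~\ref{a:shift} derives it. We apply it to the resource graph and delete the requests that use a deleted resource. Bundles have fewer than $|V(H)|$ resources, so the optimum drops by at most a factor $1-\eps$ in expectation.

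\subsection{Bounding the Demand}

\begin{proposition}\label{p:thin}
For all $d$ and $\eps\in(0,1)$ there is a constant $K$ with the following property. Given an instance with optimum $\OPT$ and an elimination forest of depth $d$, we can in polynomial time delete requests and lower fares so that
\begin{enumerate}
\item the new optimum is at least $(1-9\eps)\OPT$;
\item the total stake is at most $K\cdot\OPT$; and
\item the requests using any resource $u$ have demand at most $Kc_u$.
\end{enumerate}
\end{proposition}

\begin{proof}
For this proof, give each request a private resource of capacity one, placed below the rest of its bundle, and increase $d$ by one. Round the fares down to powers of $1+\eps$, which loses at most $\eps\OPT$.

\emph{Groups.} Let $y$ be optimal dual prices for the fluid program, so that
\[
\LP=\sum_u c_uy_u+\sum_t p_t\bigl(f_t-y(S_t)\bigr)^+ .
\]
Keep the requests with $f_t\ge2y(S_t)$. Their stake is at most $2\LP$. Delete those with $f_t<\eps y(S_t)/(4d)$. By \eqref{e:lp}, any policy earns at most $\eps\OPT$ from them.

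The \emph{pivot} of any other request is a resource $w$ of highest price in its bundle. Its fare lies in $[\eps y_w/(4d),\,2dy_w]$. Form \emph{groups} of requests with the same pivot and fare. Each pivot has at most $k=1+\lceil\log_{1+\eps}(8d^2/\eps)\rceil$ groups.

\emph{Thinning a group.} Put $\theta=\eps/(d^22^dk)$ and $M_{d+1}=0$. For $i=d,\dots,1$ let
\[
M_i'=M_{i+1}+1,\qquad M_i=dM_i'+\frac{8dM_i'}{\eps^2\theta^d}.
\]
For a set $C$ containing the pivot, let $\kappa(C)=\min_{u\in C}c_u$. Let $\ell(C)$ be the demand of the requests kept so far in the group whose bundles contain $C$. Scan the group from the latest request to the earliest. Delete $t$ if $\ell(C)\ge M_{|C|}\kappa(C)$ for some $C\subseteq S_t$ containing the pivot, and call one such $C$ its \emph{core}. Otherwise keep $t$. At all times,
\begin{equation}\label{e:load}
\ell(C)\le (M_{|C|}+1)\,\kappa(C).
\end{equation}
Taking $C=\{w\}$ shows that the kept requests of a group have stake at most $2d(M_1+1)c_wy_w$. By \eqref{e:lp}, the total stake is now at most $K_1\OPT$ for a constant $K_1\ge1$.

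\emph{Substitutes.} We show that thinning loses at most $6\eps\OPT$. Fix a group and a core $C$ of size $i$, and write $\kappa=\kappa(C)$. Consider the kept requests of the group whose bundles contain $C$. They all arrive after every deleted request with this group and core.

Set aside those that use a resource outside $C$ lying above the lowest resource of $C$. By \eqref{e:load}, these have demand at most $dM_i'\kappa$. Call the others \emph{substitutes}; their demand is at least $(M_i-dM_i')\kappa$. The \emph{petal} of a substitute $t$ is $S_t\setminus C$. It lies entirely below $C$, and it is nonempty because a core contains no private resource. By \eqref{e:load}, the substitutes whose petals contain a resource $x$ have demand at most $M_i'\min(\kappa,c_x)$.

A resource lies in petals for at most $d2^dk$ pairs (group, core), since the core consists of its ancestors. Independently for each resource, \emph{reserve} it for each of these pairs with probability $\theta$, and for at most one pair. A given bundle contains a reserved resource with probability at most $\eps$. A substitute is a \emph{candidate} if its whole petal is reserved for its pair and an independent coin of probability $\eps/(dM_i')$ succeeds.

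Simulate an optimal policy for the instance before thinning. Suppose it accepts a request with no reserved resource. If that request was kept, accept it. If it was deleted, hold one unit of each resource in its core as a \emph{credit} for its pair. When a candidate appears, accept it if its pair has a credit left and its petal is in stock. This policy is feasible. A pair receives at most $\kappa$ credits, all before its first substitute arrives.

Let $X$ count the candidates of our pair that appear, and put $\mu=\E X$. The choice of $M_i$ gives $\mu\ge8\kappa/\eps$. Substitutes with disjoint petals contribute independently. Given that one substitute is an appearing candidate, the expected number of others that use a fixed resource $x$ of its petal is at most $(\eps/d)\min(\kappa,c_x)$. This has two consequences.
\begin{itemize}
\item We have $\operatorname{Var}X\le\mu(1+\eps\kappa)\le2\mu\kappa$, so $\Pr[X<\mu/2]\le\eps$.
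\item Let $Y$ count the appearing candidates that share some petal resource $x$ with at least $c_x$ others. Then $\E Y\le\eps\mu$, so $\Pr[Y>\mu/4]\le4\eps$.
\end{itemize}
Thus $X-Y\ge\kappa$ with probability at least $1-5\eps$, and then every credit is redeemed. This event and the reservations are independent of whether the simulated policy accepts a given deleted request with this group and core. So every fare that the simulated policy earns is recovered with probability at least $1-6\eps$.

\emph{Demand.} Put $K=dK_1/\eps$, and compute $\sigma_u$ in the thinned instance. Delete $t$ if $f_t<\sigma_u/(Kc_u)$ for some $u\in S_t$. Any policy earns at most $\sum_u\sigma_u/K\le\eps\OPT$ from these requests. The remaining requests that use $u$ have stake at most $\sigma_u$ and fares at least $\sigma_u/(Kc_u)$. Their demand is therefore at most $Kc_u$.
\end{proof}

From now on $W$ is the total stake after this step, and $\eta=\eps/K$. We can afford an additive loss of a few times $\eta W$.

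\subsection{Separating the Scales}

We next merge resources into \emph{bags} so that each subtree is negligible to the bags above it. The next lemma supplies two parameters $\delta<\tau$, where $\delta$ may be as small as we like compared with $\tau$. We write $T_B$ for the resources in bag $B$ and its descendants. A request \emph{meets} a set if its bundle intersects that set.

\begin{lemma}\label{l:bags}
Fix a function $\Delta$ with $0<\Delta(\tau)<\tau$. We can in polynomial time choose $\tau$ from a finite list independent of the instance, put $\delta=\Delta(\tau)$, delete requests of stake at most $\eta W$, and arrange the resources still in use in a rooted forest of bags, so that the following hold.
\begin{enumerate}
\item[(P1)] The depth is at most $d$, and each bag has at most $b=((1+dK)/\tau)^d$ resources. Each bundle lies within a path of bags from a root.
\item[(P2)] Each resource is either \emph{scarce}, with $c_u\le1/\tau$, or \emph{abundant}, with $c_u\ge1/\delta$.
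\item[(P3)] Each bag $B$ has a number $W_B$ that is at least the stake of the requests meeting $T_B$. Its children $j$ satisfy $\sum_jW_j\le W_B$ and $W_j\le\delta W_B$. Also $\sum_BW_B\le dW$.
\item[(P4)] For a bag $j$ and a resource $v$ in a bag above it, let $D(j,v)$ be the demand of the requests that use $v$ and meet $T_j$. Then $\sum_vD(j,v)/c_v\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the elimination forest, let $T_u$ be the subtree of $u$ and $W_u$ the stake of the requests meeting it. Define $D(u,v)$ as in (P4). For $u$ with parent $u'$, put
\[
m(u)=\frac{W_u}{W_{u'}}+\sum_{v\text{ above }u}\frac{D(u,v)}{c_v},
\]
reading $0/0$ as $0$. A request meets the subtree of at most one child of $u'$. Hence the values $m(u)$ of these children sum to at most $1+dK$.

Let $\tau_0=1/2$ and $\tau_{i+1}=\Delta(\tau_i)$. Call request $t$ \emph{spoiled at $i$} in either of two cases: it uses a resource with capacity in $(1/\tau_i,1/\tau_{i+1})$; or, for some $u$ with $m(u)\in(\tau_{i+1},\tau_i]$, it meets $T_u$ and uses a resource above $u$. A request is spoiled at no more than $2d$ indices. So for some $i<\lceil2d/\eta\rceil$ the spoiled stake is at most $\eta W$. Delete these requests and put $\tau=\tau_i$.

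Contract the forest edge above $u$ if $m(u)>\tau$, keep it if $m(u)\le\delta$, and cut it otherwise. No remaining bundle has resources both above and below a cut edge. A resource has at most $(1+dK)/\tau$ contracted edges to its children, which gives (P1). Let $W_B$ be the number $W_u$ of the top resource of $B$, and finally remove unused resources from the bags. Properties (P2)--(P4) follow from the definitions and from $\sum_uW_u\le dW$.
\end{proof}

\emph{In the rest of the paper, $O(\cdot)$ hides factors that depend only on $d$, $K$, $\eta$ and $\tau$.} We will introduce two more small parameters, $\gamma$ and $\xi$. They are chosen after $\tau$, in that order, and $\delta$ is chosen last.

\section{Approximating a Relaxation}\label{s:relax}

Section~\ref{ss:relax} defines a relaxation and its subproblems. Section~\ref{ss:schemes} describes the solutions that we search over. Section~\ref{ss:solve} finds a nearly optimal one.

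\subsection{The Relaxation}\label{ss:relax}

If request $t$ uses a scarce resource, its \emph{owner} is the highest bag in which it uses one. We then call $t$ a \emph{critical} request of its owner, and let $C_t$ be the set of its scarce resources in that bag. Otherwise its owner is the lowest bag that it meets, and $C_t=\emptyset$.

A request meeting $T_B$ is \emph{external} to $B$ if it is owned above $B$, and \emph{internal} otherwise. By (P2) and (P4):
\begin{enumerate}
\item[(F1)] the critical requests of a bag have demand at most $bK/\tau=O(1)$;
\item[(F2)] the requests external to a bag have demand at most $\delta/\tau=O(\delta)$.
\end{enumerate}

In the \emph{relaxation}, the policy declares each request open or closed before learning whether it appears. It may open $t$ only if every scarce resource of $S_t$ has a unit left. Opening $t$ earns $s_t$. It also adds $p_t$ to the \emph{load} $U_u$ of each abundant $u\in S_t$ that lies in or above the owner of $t$. If an open request appears, it consumes one unit of each resource in $C_t$ and nothing else. At the end the policy pays a penalty
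\[
\sum_{u\text{ abundant}}\omega_u\,(U_u-c_u)^+,\qquad\text{where }\ \omega_u=\frac{\sigma_u}{\eta c_u}.
\]

\begin{lemma}\label{l:relax}
The optimum of the relaxation is at least the optimum of the current instance minus $O(\sqrt\delta)W$.
\end{lemma}

\begin{proof}
Open a request exactly when an optimal deterministic policy would accept it. This is feasible and earns the same amount in expectation. The load $U_u$ is at most the sum of $p_t$ over the open requests using $u$. That sum differs from the actual sales of $u$ by a martingale of variance at most $Kc_u$. Sales never exceed $c_u$, so the expected penalty of $u$ is at most $\omega_u\sqrt{Kc_u}=O(\sqrt\delta)\sigma_u$. Finally, $\sum_u\sigma_u\le dW$.
\end{proof}

\paragraph{Epochs and plans.}
For each bag, from the top down, divide the requests $1,\dots,n$ into intervals called \emph{epochs}, refining those of its parent. Each epoch either consists of one request or is \emph{thin}, meaning that the bag's critical requests in it have demand at most $\gamma$. By (F1), $N=O(1/\gamma)$ epochs per bag suffice.

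At the end of each of its epochs, a bag announces a \emph{symbol}. This is a possibly empty set of its scarce resources, and it means that one unit of each is gone. The \emph{history} of $B$ lists the symbols announced so far by $B$ and its ancestors. It does not change during an epoch of $B$. We write $h_t$ for the history at request $t$ and $\bar h$ for the final one. A scarce resource $u\in B$ is \emph{free} in $h$ if it occurs in fewer than $c_u$ symbols.

A \emph{plan} $\lambda$ for $B$ gives, for each history $h$ at the start of an epoch, a distribution $\lambda_h$ on sets of free scarce resources of $B$. Plans define the \emph{nominal law} of the symbols, in which each symbol is drawn from the appropriate $\lambda_h$ with fresh randomness. Conditioning on a history always means running this process forward from it.

\paragraph{Subproblems.}
A \emph{context} for $B$ consists of plans for its proper ancestors and a reward $r_t\le s_t$ for every request meeting $T_B$. The reward may depend on the symbols that the proper ancestors announce before $t$. Rewards of external requests are nonnegative.

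The corresponding \emph{subproblem} is the relaxation restricted to the resources of $T_B$. The ancestors' symbols follow the nominal law and are observed. Opening an internal request earns $r_t$. An external request pays $r_t$ whenever its scarce resources in $T_B$ all have a unit left, and it has no other effect. Let $G_B$ be the optimal expected payoff. For the root bags with $r_t=s_t$, these values sum to the optimum of the relaxation.

We use three elementary properties of a subproblem, started from any state in which no load exceeds the demand that has arrived.
\begin{enumerate}
\item[(S1)] Some optimal policy is deterministic, depends only on the current state, and never opens a request of nonpositive reward. In particular, replacing rewards by their positive parts does not change the optimum.
\item[(S2)] The optimal future payoff lies between $-O(W_B)$ and $W_B$.
\item[(S3)] Changing the stock of a scarce resource $u$ changes the optimum by at most $\sigma_u$. Changing a load $U_u$ by $x$ changes it by at most $\omega_u|x|$.
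\end{enumerate}
Property (S1) holds because closing a request only saves stock and load. For (S2), the penalties total at most $\sum_{u\in T_B}K\sigma_u/\eta\le dKW_B/\eta$. For (S3), simulate the optimal policy of one state from the other, closing the requests that use $u$ if its stock was changed.

\subsection{Schemes}\label{ss:schemes}

A \emph{scheme} for $B$ is defined recursively. It consists of a plan $\lambda$, a number $x_t(h)\in[0,1]$ for each request $t$ owned by $B$ and each history $h$ at $t$, and a finite distribution on schemes for each child. We extend the nominal law by first drawing the schemes of all descendants, independently and from the top down. For an internal request $t$, put
\[
O_t=x_t(\text{history of its owner at }t)\cdot\mathbf 1[\text{all scarce resources of }S_t\text{ are free at }t].
\]
For $t$ internal to $B$, let $o_t(h)$ be the nominal expectation of $O_t$ given that the history of $B$ at $t$ is $h$. For external $t$, let $o_t(h)$ be the corresponding probability that its scarce resources in $T_B$ are free.

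The scheme is \emph{valid} if the schemes of the children are valid and
\begin{equation}\label{e:valid}
\sum_{t\text{ in the epoch of }h:\ C_t=C}p_t\,o_t(h)\le\lambda_h(C)
\end{equation}
for every $h$ and every nonempty set $C$ of scarce resources of $B$. For abundant $u\in B$, the \emph{nominal load} is
\[
\bar U_u=\sum_{t\text{ internal to }B:\ u\in S_t}p_t\,o_t(h_t),
\]
which is a function of $\bar h$. Given a context, the \emph{nominal penalty} of the scheme is $\E\sum_{u\in B}\omega_u(\bar U_u-c_u)^+$ plus the expected nominal penalties of the children's schemes. Its \emph{nominal value} is $\E\sum_tr_to_t(h_t)$ minus its nominal penalty.

\subsection{Description and Analysis of the Algorithm}\label{ss:solve}

Fix $B$ and a context. Let $\varphi_t(h)$ indicate that the scarce resources of $S_t$ in $B$ are free in $h$.

\emph{Prices} $(\pi,y)$ consist of numbers $\pi_h(C)\ge0$, with $\pi_h(\emptyset)=0$, and numbers $y_u(\bar h)\in[0,\omega_u]$ for the abundant $u\in B$. Given a plan $\lambda$, put $y_u(h)=\E[y_u(\bar h)\mid h]$. Let $Y_t(h)$ be the sum of $y_u(h)$ over the abundant $u\in S_t\cap B$. The triple $(\lambda,\pi,y)$ defines a context for each child, with rewards
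\begin{equation}\label{e:child}
r'_t(h)=
\begin{cases}
\varphi_t(h)\,r_t & \text{if $t$ is external to $B$,}\\
\varphi_t(h)\bigl(r_t-p_t\pi_h(C_t)-p_tY_t(h)\bigr)^+ & \text{if $t$ is owned by $B$,}\\
r_t-p_tY_t(h) & \text{if $t$ is owned below $B$.}
\end{cases}
\end{equation}
Let $G_j$ be the optimum of child $j$ in this context. Some requests meet $B$ but no child's subtree. We assign them to a dummy child with no resources, whose optimum is the expected sum of their rewards $r'_t$. Define
\[
L(\lambda,\pi,y)=\E\Bigl[\sum_{\text{epochs}}\pi_h(\Gamma)+\sum_{u\in B\text{ abundant}}y_u(\bar h)\,c_u\Bigr]+\sum_jG_j,
\]
where $h$ is the history at the start of an epoch and $\Gamma$ is the symbol of $B$ at its end.

We restrict plans and prices to a \emph{grid}, with $1/\xi$ an integer.
\begin{itemize}
\item Probabilities in a plan are multiples of $1/\lceil4^b/\xi\rceil$. For every distribution $\rho$ on symbols there is then a grid distribution $\lambda_h\ge(1-\xi)\rho$ with no larger support. To get it, round up all probabilities except the largest, which absorbs the difference.
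\item Each $y_u(\bar h)$ is a multiple of $\xi\omega_u$.
\item Let $F(x)=\sum_tp_t(f_t-x)^+$, summed over the critical requests of $B$. The values of $\pi$ come from a list of at most $1+1/\xi$ levels. The list starts at $0$, ends where $F$ reaches $0$, and $F$ drops by at most $\xi W_B$ between consecutive levels.
\end{itemize}
The number of grid triples $(\lambda,\pi,y)$ is at most a constant $Q$ that depends only on $d$, $b$, $N$ and $\xi$. The algorithm is shown in Figure~\ref{f:solve}.

\begin{figure}[t]
\hrule\medskip
\textbf{Input}: a bag $B$ and a context.
\begin{enumerate}
\item For each grid plan $\lambda$:
\begin{enumerate}
\item For all grid prices $(\pi,y)$ and each child $j$, call \Solve{} on $j$ with the context given by $(\lambda,\pi,y)$. Let $\mathcal D_j$ be the set of schemes returned for $j$.
\item Find a valid scheme of largest nominal value that has plan $\lambda$ and draws the scheme of each child $j$ from $\mathcal D_j$. Use $x_t(h)=0$ at histories of nominal probability zero.
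\end{enumerate}
\item Return the best scheme found.
\end{enumerate}
\caption{\textsf{The recursive algorithm \Solve.}\label{f:solve}}
\medskip\hrule
\end{figure}

\begin{proposition}\label{p:solve}
\Solve{} runs in polynomial time and returns a valid scheme of nominal value at least $G_B-\beta W_B$, where $\beta=O\bigl(\gamma+N\xi+N\sqrt{Q\delta}\bigr)$.
\end{proposition}

The proof compares both the algorithm and the optimum with $\max_\lambda\min_{\pi,y}L$, taken over the grid.

\begin{lemma}\label{l:dual}
Step 1(b) is a linear program of polynomial size. Suppose that each recursive call on a child $j$ returns a valid scheme of nominal value at least $G_j-\beta'W_j$. Then the value of Step 1(b) is at least
\[
\min_{\text{grid }(\pi,y)}L(\lambda,\pi,y)-\beta'W_B-O(N\xi)W_B .
\]
\end{lemma}

\begin{proof}
Take as variables the mixing weights on each $\mathcal D_j$, and the numbers $o_t(h)$ for $t$ owned by $B$. If $t$ meets $T_j$, let $a_t(h)$ be the expectation of child $j$'s own function $o_t$, given $h$. This is linear in the mixing weights. Put $a_t=1$ if $t$ meets no child's subtree. Then
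\begin{itemize}
\item $o_t=\varphi_ta_t$ for external $t$;
\item $o_t=a_t$ for $t$ owned below $B$;
\item $o_t$ can be any number in $[0,\varphi_ta_t]$ for $t$ owned by $B$, by the choice of $x_t$.
\end{itemize}
The constraints \eqref{e:valid} are linear, and the nominal value is concave and piecewise linear. So Step 1(b) is a linear program. It is feasible, since we may take $x_t=0$.

Dualize \eqref{e:valid} with multipliers $\Pr[h]\,\pi_h(C)$. Write $-\omega_u(\bar U_u-c_u)^+$ as the minimum of $y_u(\bar h)(c_u-\bar U_u)$ over $y_u(\bar h)\in[0,\omega_u]$. Since $o_t$ depends only on $h_t$, the price $y_u(\bar h)$ multiplying it may be replaced by $y_u(h_t)$. Maximizing over the variables $o_t(h)$ produces exactly the rewards \eqref{e:child}. By strong duality, the value of the program is the minimum over all prices of the expression for $L$, with each real child's $G_j$ replaced by the best nominal value in $\mathcal D_j$ under these rewards.

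Round minimizing prices down to the grid. Rounding $y$ changes the expression by $O(\xi)W_B$, because the demand on $u$ is at most $Kc_u$. Rounding $\pi$ does not increase the first term of $L$. Moreover, for $x'\le x$ the difference $(z-x')^+-(z-x)^+$ is nondecreasing in $z$, and $r_t\le p_tf_t$. So rounding $\pi$ raises the sum of the rewards at any one history by at most $2^b\xi W_B$. Over all epochs this is $O(N\xi)W_B$. At the rounded prices, $\mathcal D_j$ contains a scheme of nominal value at least $G_j-\beta'W_j$.
\end{proof}

The next lemma is the main step. An adaptive policy may react to everything that happens in the children. The lemma says that this hardly helps, because the children's luck averages out for all grid triples at once.

\begin{lemma}\label{l:main}
With plans and prices restricted to the grid,
\[
G_B\le\max_\lambda\min_{\pi,y}L(\lambda,\pi,y)+O\bigl(\gamma+N\xi+N\sqrt{Q\delta}\bigr)W_B .
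\]
\end{lemma}

\begin{proof}
Consider a state $(h,Z,U)$ at an epoch boundary of $B$. Here $h$ is a history of $B$, the vector $Z$ gives the stocks and loads below $B$, and $U$ gives the loads in $B$. Let $V(h,Z,U)$ be the optimal future payoff when the scarce resources of $B$ have the stocks indicated by $h$. For a plan and prices on the extensions of $h$, put
\[
L(h,Z,U)=\E\Bigl[\sum_{\text{future epochs}}\pi_{h'}(\Gamma)+\sum_uy_u(\bar h)(c_u-U_u)\Bigm|h\Bigr]+\sum_jG_j(h,Z),
\]
where $G_j(h,Z)$ is the optimal future payoff of child $j$. Let $\Phi(h,Z,U)$ be the grid value of $\max_\lambda\min_{\pi,y}L(h,Z,U)$.

After the last epoch $V=\Phi$. By (S2), $|\Phi|=O(W_B)$; for the upper bound, take zero prices. The bounds in (S3) hold for $L$ in the arguments $Z$ and $U$, whatever the triple, and so they hold for $\Phi$.

We bound $V-\Phi$ by backward induction. Fix a state at the start of an epoch $I$, and assume $V\le\Phi+e$ at the end of $I$, where $e\ge0$. Fix an optimal policy as in (S1).

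\emph{Step 1: the quiet run.}
Let $\zeta$ record which critical requests of bags below $B$ appear during $I$. The \emph{quiet run} is the run of the policy through $I$ with outcomes $\zeta$, in which no critical request of $B$ appears. In this run let $\chi_t$ indicate that $t$ is opened or, if $t$ is external, that it pays its reward. Let $(Z',U')$ be the final state, and define
\[
A=\sum_{t\in I}r_t\chi_t,\qquad
\rho(C)=\sum_{t\in I:\ C_t=C}p_t\chi_t,\qquad
\Psi(C)=\E\,\Phi(hC,Z',U').
\]
The formula for $\rho$ applies to nonempty $C\subseteq B$, and $\rho(\emptyset)$ is the remaining probability. The history $hC$ extends $h$ by the symbol $C$ and by any symbols that ancestors announce at the same time. The expectation in $\Psi$ is over those symbols only. All these quantities are functions of $\zeta$.

If $I$ consists of one request, then directly
\begin{equation}\label{e:quiet}
V(h,Z,U)\le\E_\zeta\Bigl[A+\sum_C\rho(C)\Psi(C)\Bigr]+e .
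\end{equation}
Now let $I$ be thin, and let $m\le\gamma$ be the demand of $B$'s critical requests in $I$. Their appearances are independent of $\zeta$. Two or more appear with probability at most $m^2$, and this case costs $O(m^2)W_B$. If none appears, the actual run is the quiet run.

Suppose exactly one appears, say $t$. The two runs agree through the decision on $t$, so the set consumed in $B$ is $C_t$ if $\chi_t=1$ and is empty otherwise. Hence, given $\zeta$, the law of the consumed set is within $O(m^2)$ of $\rho$. After $t$ the runs may differ, but only in limited ways. Their earnings differ by at most $\sum_{t'\in I}s_{t'}$. Each load differs by at most the demand on it during $I$. Stocks below $B$ differ only at resources used by requests that appear in $\zeta$. By (S3), the expected effect on earnings plus $\Phi$ is at most $\sum_{t'\in I}\alpha_{t'}$, where
\[
\alpha_{t}=s_{t}+p_{t}\sum_{u\in S_{t}\cap T_B\text{ scarce}}\sigma_u+p_{t}\sum_{u\in S_{t}\cap T_B\text{ abundant}}\omega_u .
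\]
So \eqref{e:quiet} holds with an extra error $O(m^2)W_B+m\sum_{t\in I}\alpha_t$. The demand bound gives $\sum_t\alpha_t=O(W_B)$, summed over all requests meeting $T_B$. Together with (F1), this shows that the extra errors of all thin epochs total $O(\gamma)W_B$.

\emph{Step 2: the children's luck.}
Fix a grid triple $(\lambda,\pi,y)$. Along the quiet run, follow child $j$ in its subproblem with rewards $(r'_t)^+$. Its earnings so far plus its optimal future payoff form a supermartingale. Indeed, the decisions of the quiet run are feasible for $j$ and do not anticipate $\zeta$. By (S2), this supermartingale stays in an interval of length $O(W_j)$.

If a supermartingale stays in an interval of length $\ell$, its martingale part has second moment at most $\ell^2$. This is because the squared distance to the top of the interval grows, in conditional expectation, by at least the conditional variance at each step. Each request creates randomness for at most one child, and never for the dummy child. So the children's martingale parts are orthogonal. By (P3), their sum $M$ satisfies $\E M^2=O(\sum_jW_j^2)=O(\delta)W_B^2$.

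Let $A'$ be the total earnings of the children during $I$. For every $\zeta$ and every grid triple,
\begin{equation}\label{e:mart}
A'+\sum_j\sum_C\lambda_h(C)\,\E\,G_j(hC,Z')\le\sum_jG_j(h,Z)+M^*,
\end{equation}
where $M^*$ is the maximum of $|M|$ over the at most $Q$ triples. Thus $\E M^*=O(\sqrt{Q\delta})W_B$.

\emph{Step 3: a plan chosen in hindsight.}
Since \eqref{e:mart} holds for all triples simultaneously, we may now choose one as a function of $\zeta$. Take a grid distribution $\lambda_h\ge(1-\xi)\rho$. After each extension $hC$, continue with a plan that attains the maximum in $\Phi(hC,Z',U')$. Then take prices that minimize $L(h,Z,U)$ for this plan. These choices give
\begin{equation}\label{e:choice}
L(h,Z,U)\le\Phi(h,Z,U),\qquad L(hC,Z',U')\ge\Phi(hC,Z',U').
\end{equation}

By \eqref{e:child}, a request contributes the following to $A'$:
\begin{itemize}
\item $r_t\chi_t$, if it is external to $B$;
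\item at least $(r_t-p_tY_t)\chi_t$, if it is owned below $B$;
\item at least $(1-\xi)(r_t-p_t\pi_h(C_t)-p_tY_t)\chi_t$, if it is owned by $B$.
\end{itemize}
Summing and using $\lambda_h\ge(1-\xi)\rho$, we get
\[
A'+\sum_C\lambda_h(C)\pi_h(C)\ \ge\ A-\sum_uy_u(h)(U'_u-U_u)-\xi W_B .
\]
Substitute this in \eqref{e:mart} and add the remaining terms of $L$ to both sides. Since $y_u(h)$ is the average of $y_u(hC)$, the result is
\[
A+\sum_C\lambda_h(C)\,\E\,L(hC,Z',U')\le L(h,Z,U)+M^*+\xi W_B .
\]
Now apply \eqref{e:choice}. The distributions $\lambda_h$ and $\rho$ are within total variation distance $\xi$, so
\[
A+\sum_C\rho(C)\Psi(C)\le\Phi(h,Z,U)+M^*+O(\xi)W_B .
\]
Take expectations and combine with Step 1. Summing the errors over the at most $N$ epochs proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:solve}]
By Lemmas~\ref{l:dual} and~\ref{l:main}, each level of the recursion adds $O(\gamma+N\xi+N\sqrt{Q\delta})$ to the error coefficient. There are at most $d$ levels. Each bag is called at most $Q^d$ times, and each call solves at most $Q$ linear programs of polynomial size. The functions $o_t$ and the nominal penalty are computed from their solutions.
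\end{proof}

\section{A Nearly Optimal Online Policy}\label{s:policy}

We run \Solve{} on each root bag with rewards $r_t=s_t$, and execute the resulting schemes as in Figure~\ref{f:policy}. For a critical request $t$, let $q_t\le p_t$ be the probability that it is the first critical request of its owner to appear in its epoch. For a bag $B$ and a nonempty $C\subseteq B$, put
\[
\tilde\rho_h(C)=\sum_{t\text{ in the epoch of }h:\ C_t=C}q_t\,o_t(h).
\]
Validity gives $\tilde\rho_h(C)\le\lambda_h(C)$. So the probabilities in Step 3 are nonnegative and sum to at most one.

\begin{figure}[t]
\hrule\medskip
\textbf{Input}: a valid scheme for each root bag.
\begin{enumerate}
\item Draw the schemes of all other bags from the top down.
\item When request $t$ appears:
\begin{enumerate}
\item If $t$ is critical and another critical request of its owner has appeared in the same epoch, reject it.
\item Otherwise \emph{select} $t$ with probability $O_t$, computed from the current histories.
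\item If $t$ is selected and its bundle is in stock, accept it with probability $1-\eta$.
\end{enumerate}
\item At the end of an epoch of a bag with history $h$, announce $C_t$ if a critical request $t$ of the bag was selected. Otherwise announce each $C\ne\emptyset$ with probability
\[
\frac{\lambda_h(C)-\tilde\rho_h(C)}{1-\sum_{C'\neq\emptyset}\tilde\rho_h(C')}\qquad(\text{reading }0/0\text{ as }0),
\]
and $\emptyset$ with the remaining probability.
\end{enumerate}
\caption{\textsf{The online policy.}\label{f:policy}}
\medskip\hrule
\end{figure}

\begin{lemma}\label{l:couple}
Consider the bags on at most two paths from a root. Under the policy, the joint law of their schemes and symbols is within total variation distance $O(\delta)$ of the nominal law.
\end{lemma}

\begin{proof}
We prove the statement by induction on height, for paths that start at a bag $B$ whose scheme is fixed and whose ancestors' symbols are fixed in advance. Let $e$ be the bound for the children.

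First suppose that, in Step 2(b), a critical request of $B$ were selected with probability $o_t(h)$ by an independent coin. By Step 3, each symbol of $B$ would then have law exactly $\lambda_h$. In the real process, the request instead \emph{consults} the child whose subtree it meets, to learn whether its scarce resources there are free.

By (F1) and (F2), the critical requests of $B$ that meet $T_j$ have demand $m_j=O(\delta)$, and $\sum_jm_j=O(1)$. Consider the event that two appearing requests meet the same child's subtree, or that one meets the subtree of a child on our paths. It has probability at most $\sum_jm_j^2+2\max_jm_j=O(\delta)$.

Condition on a set of appearances outside this event. When a child is consulted, its randomness has not yet influenced the symbols of $B$. By induction, its answer can be coupled with an independent nominal answer, with failure probability at most $e$. The children on our paths never influence $B$. So, given the symbols of $B$, they are independent and each is within $e$ of nominal.

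The expected number of consultations is $O(1)$, so the bound for $B$ is $O(\delta)+O(e)$. There are at most $d$ levels.
\end{proof}

\begin{lemma}\label{l:conc}
For an abundant resource $u\in B$, let $\hat U_u=\sum p_tO_t$, summed over the requests internal to $B$ that use $u$. Then $\E(\hat U_u-c_u)^+$ under the policy exceeds the nominal expectation of $(\bar U_u-c_u)^+$ by at most $O(\sqrt\delta)c_u$.
\end{lemma}

\begin{proof}
Compute $o_t$ and $\bar U_u$ from the scheme drawn for $B$. Since $\bar U_u\le Kc_u$, Lemma~\ref{l:couple} lets us replace the nominal expectation by the actual one at a cost of $O(\delta)c_u$. It remains to bound
\[
\hat U_u-\bar U_u=\sum_tp_t\bigl(O_t-o_t(h_t)\bigr).
\]
The term of a noncritical request owned by $B$ is zero. The critical requests of $B$ contribute $O(1)=O(\delta)c_u$ in absolute value, by (F1) and (P2).

Square the sum over the requests owned below $B$. Pairs of requests in the same child's subtree contribute at most $\delta c_u\cdot Kc_u$, by (P4). For a pair in different subtrees, condition on $\bar h$ and on the schemes of $B$ and its ancestors. Under the nominal law the two differences $O_t-o_t(h_t)$ are then independent and have mean zero. By Lemma~\ref{l:couple}, their product has actual expectation $O(\delta)$. So the second moment is $O(\delta)c_u^2$.
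\end{proof}

\begin{proposition}\label{p:policy}
The expected revenue of the policy is at least the total nominal value of the root schemes minus $\eta W+O(\gamma+\sqrt\delta)W$.
\end{proposition}

\begin{proof}
Consider the following events, all determined before request $t$. They refer to the at most $d$ bags that $t$ meets.
\begin{enumerate}
\item A critical request of one of these bags has already appeared in that bag's current epoch. This has probability at most $d\gamma$.
\item A request external to one of these bags has appeared. This has probability $O(\delta)$, by (F2).
\item Some abundant $u\in S_t$ has been sold out by requests internal to its bag.
\end{enumerate}
If none occurs, then Step 2(a) does not reject $t$. Also every abundant resource of $S_t$ is in stock, and so is every scarce resource of $S_t$ that is free in its bag's history. Hence $t$, if it appears, is accepted with probability $(1-\eta)O_t$.

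Let $P_u$ be the probability that the internal requests of its bag ever sell out $u$. The expected revenue is at least
\begin{equation}\label{e:rev}
\sum_ts_t\,\E O_t-\eta W-O(\gamma+\delta)W-\sum_{u\text{ abundant}}\sigma_uP_u .
\end{equation}
By Lemma~\ref{l:couple}, each $\E O_t$ is within $O(\delta)$ of its nominal value.

Given the past, request $t$ is accepted with probability at most $(1-\eta)p_tO_t$. So the internal sales of $u$ are at most $(1-\eta)\hat U_u$ plus a martingale of variance at most $Kc_u$. If $\hat U_u\le(1+\eta)c_u$, selling out requires this martingale to reach $\eta^2c_u$. By Chebyshev's inequality, that has probability $O(\delta)$. Markov's inequality then gives
\[
\sigma_uP_u\le\frac{\sigma_u\,\E(\hat U_u-c_u)^+}{\eta c_u}+O(\delta)\sigma_u=\omega_u\,\E(\hat U_u-c_u)^++O(\delta)\sigma_u .
\]
By Lemma~\ref{l:conc}, the last sum in \eqref{e:rev} is therefore at most the total nominal penalty plus $O(\sqrt\delta)W$.
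\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Lemma~\ref{l:shift}, and let $\OPT_1$ be the resulting optimum. Then $\E\,\OPT_1\ge(1-\eps)\OPT$. Apply Proposition~\ref{p:thin}, obtaining an instance with optimum $\OPT_2\ge(1-9\eps)\OPT_1$ and $\eta W\le\eps\OPT_1$. Then apply Lemma~\ref{l:bags}, run \Solve, and use the policy of Figure~\ref{f:policy}, rejecting all deleted requests. By Lemmas~\ref{l:bags} and~\ref{l:relax} and Propositions~\ref{p:solve} and~\ref{p:policy}, the expected revenue is at least
\[
\OPT_2-2\eta W-O\bigl(\gamma+N\xi+N\sqrt{Q\delta}\bigr)W .
\]
It remains to specify the function $\Delta$. Given $\tau$, the hidden constant is fixed. Choose $\gamma<1$ so that its term is at most $\eta W/3$; this fixes $N$. Choose $\xi$ in the same way; this fixes $Q$. Finally choose $\delta=\Delta(\tau)<\tau$ in the same way. The revenue is then at least $\OPT_2-3\eta W\ge(1-12\eps)\OPT_1$.

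All parameters are bounded in terms of $H$ and $\eps$, so the running time is polynomial. Replacing $\eps$ by $\eps/13$ completes the proof.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{ABDR12} I.~Abraham, M.~Babaioff, S.~Dughmi, and T.~Roughgarden. Combinatorial auctions with restricted complements. In \emph{EC}, 2012.
\bibitem{AAS25} A.~AmaniHamedani, A.~Aouad, and A.~Saberi. Adaptive approximation schemes for matching queues. arXiv:2501.08775, 2025.
\bibitem{ANSS19} N.~Anari, R.~Niazadeh, A.~Saberi, and A.~Shameli. Nearly optimal pricing algorithms for production constrained and laminar Bayesian selection. In \emph{EC}, 2019.
\bibitem{Baker94} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM}, 41(1), 1994.
\bibitem{Bod96} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.}, 25(6), 1996.
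\bibitem{BDM22} M.~Braverman, M.~Derakhshan, and A.~Molina Lovett. Max-weight online stochastic matching: Improved approximations against the online benchmark. arXiv:2206.01270, 2022.
\bibitem{BDPSW25} M.~Braverman, M.~Derakhshan, T.~Pollner, A.~Saberi, and D.~Wajc. New philosopher inequalities for online Bayesian matching, via pivotal sampling. arXiv:2407.15285, 2024.
\bibitem{CFTK23} K.~Cui, C.~Fabian, A.~Tahir, and H.~Koeppl. Major-minor mean field multi-agent reinforcement learning. arXiv:2303.10665, 2023.
\bibitem{DHK05} E.~D. Demaine, M.~Hajiaghayi, and K.~Kawarabayashi. Algorithmic graph minor theory: Decomposition, approximation, and coloring. In \emph{FOCS}, 2005.
\bibitem{DeVos04} M.~DeVos, G.~Ding, B.~Oporowski, D.~P. Sanders, B.~Reed, P.~Seymour, and D.~Vertigan. Excluding any graph as a minor allows a low tree-width 2-coloring. \emph{J. Combin. Theory Ser. B}, 91(1), 2004.
\bibitem{DS20} Z.~Dvo\v{r}\'ak and J.-S. Sereni. On fractional fragility rates of graph classes. arXiv:1907.12634, 2019.
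\bibitem{ER60} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35, 1960.
\bibitem{GvR97} G.~Gallego and G.~van Ryzin. A multiproduct dynamic pricing problem and its applications to network yield management. \emph{Oper. Res.}, 45(1), 1997.
\bibitem{GJ77} M.~R. Garey and D.~S. Johnson. The rectilinear Steiner tree problem is NP-complete. \emph{SIAM J. Appl. Math.}, 32(4), 1977.
\bibitem{HW25} M.~Hu and T.~Wu. Constant-factor algorithms for revenue management with consecutive stays. arXiv:2506.00909, 2025.
\bibitem{MMZ24} W.~Ma, C.~MacRury, and J.~Zhang. Online contention resolution schemes for network revenue management and combinatorial auctions. arXiv:2403.05378, 2024.
\bibitem{MRST20} Y.~Ma, P.~Rusmevichientong, M.~Sumida, and H.~Topaloglu. An approximation algorithm for network revenue management under nonstationary arrivals. \emph{Oper. Res.}, 68(3), 2020.
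\bibitem{PPSW21} C.~Papadimitriou, T.~Pollner, A.~Saberi, and D.~Wajc. Online stochastic max-weight bipartite matching: Beyond prophet inequalities. In \emph{EC}, 2021.
\bibitem{TvR98} K.~Talluri and G.~van Ryzin. An analysis of bid-price controls for network revenue management. \emph{Management Sci.}, 44(11), 1998.
\bibitem{Top09} H.~Topaloglu. Using Lagrangian relaxation to compute capacity-dependent bid prices in network revenue management. \emph{Oper. Res.}, 57(3), 2009.
\end{thebibliography}
}

\appendix

\section{Shallow Forests from an Excluded Minor}\label{a:shift}

We derive Lemma~\ref{l:shift} from the following decomposition.

\begin{theorem}[\cite{DeVos04,DHK05}]
For every graph $H$ and integer $q\ge2$ there is a constant $k$ such that the vertices of any graph excluding $H$ as a minor can be split, in polynomial time, into $q$ classes, any $q-1$ of which induce a graph of treewidth at most $k$.
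\end{theorem}

Delete a random class. Compute a tree decomposition of the rest~\cite{Bod96}, and use it to complete the graph to a chordal graph of treewidth at most $k$. Following~\cite{DS20}, we show by induction on $k$ that, for any $q'\ge2$, we can delete each vertex with probability at most $k/q'$ and obtain an elimination forest of depth at most $(q')^k$. The case $k=0$ is trivial.

For $k\ge1$, divide each component into breadth-first layers. Every layer has treewidth at most $k-1$. This is clear for the first layer; for a later one, contracting the earlier layers gives a vertex adjacent to all of it. Delete every $q'$-th layer, starting at a random offset, and recurse on the components of the other layers.

The neighbors of such a component in the preceding layer form a clique. Otherwise two of them would lie on a chordless cycle through the component and the earlier layers. The surviving vertices of this clique therefore lie on one path from a root. Hang the forest of the component below the lowest of them, if there is one. This gives an elimination forest of depth at most $(q'-1)(q')^{k-1}$. Choosing $q$ and then $q'$ large enough proves Lemma~\ref{l:shift}.

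\section{Random Fares and Hardness}\label{a:extra}

\begin{proposition}
Theorem~\ref{t:main} also holds when each fare is drawn independently from an explicitly given finite distribution and is revealed on arrival.
\end{proposition}

\begin{proof}
Treat nonappearance as fare zero. Replace a request whose fare $f$ has positive values $f^1>\dots>f^k$ by $k$ consecutive independent copies. Copy $i$ has fare $f^i$ and appears with probability $\Pr[f=f^i\mid f\le f^i]$. The copies use the original bundle and share one new resource of capacity one. The fare of the first copy to appear has the law of $f$, so the new optimum is at least the old one.

Conversely, take a policy for the new instance. On seeing fare $f^i$, let copy $i$ be the first to appear, simulate the later copies, and accept if any copy is accepted. This earns at least as much. Each new resource is adjacent only to a clique of fewer than $|V(H)|$ old ones, so the new graph excludes the clique on $|V(H)|+1$ vertices as a minor.
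\end{proof}

\begin{proposition}
Unless $NP=RP$, no policy running in time polynomial in the input size and $1/\eps$ earns $(1-\eps)\OPT$ on all planar resource graphs.
\end{proposition}

\begin{proof}
Maximum independent set is NP-hard in planar graphs of maximum degree three~\cite{GJ77}. Given such a graph with $n$ vertices, none isolated, create a resource of capacity one for each edge. Each vertex requests its incident edges, with fare one and probability one. The resource graph is the line graph, which is planar. The accepted requests form an independent set. With $\eps=1/(2n)$, that set is maximum with probability at least $1/2$.
\end{proof}

\end{document}
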